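\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\spec}{\mathop{\rm spec}\nolimits}
\newcommand{\Sp}{\mathop{\rm Sp}\nolimits}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
}
\renewcommand{\labelenumi}{{\rm \theenumi)}}

\begin{document}

\begin{center}
\LARGE \bf
A Short Classification of Contractions\\ of Low-Dimensional Lie Algebras
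\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A short proof is given of the classification, due to Nesterenko and Popovych, of the contractions
of real and complex Lie algebras of dimension at most four.
Three elementary conditions are shown to be necessary and sufficient for a proper contraction to exist.
Two of them compare the eigenvalues and the minimal polynomials of the operators induced by $\ad_x$ on $\g/\langle x\rangle$.
The proof treats both fields at once and produces contraction matrices that are polynomial in the parameter.
The same operators decide which contractions are equivalent to simple or generalized In\"on\"u--Wigner contractions.
\end{abstract}

\section{Introduction}

Contractions of Lie algebras go back to Segal~\cite{Segal} and to In\"on\"u and Wigner~\cite{IW},
and the definition now in use is Saletan's~\cite{Saletan}.
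Their classification in low dimensions was reached in several stages.
Conatser~\cite{Conatser} and Huddleston~\cite{Huddleston} found the simple In\"on\"u--Wigner contractions
of real algebras in dimensions three and four.
Arbitrary contractions of real three-dimensional algebras were treated by Weimar-Woods~\cite{WW} and Lauret~\cite{Lauret}.
Over~$\CC$, Burde and Steinhoff~\cite{BS} determined the orbit closures in dimension four by means of a collection of necessary criteria,
and Agaoka~\cite{Agaoka} recovered them using covariants of degree up to three and specially chosen normal forms.

The complete answer for dimensions up to four, over both~$\R$ and~$\CC$, is the main result of Nesterenko and Popovych~\cite{NP}.
They list seventeen necessary criteria, tabulate about ten quantities for each algebra in Mubarakzyanov's list~\cite{Mub},
and compare the algebras pair by pair.
The pairs that pass the tests are then realized with the help of some forty explicit matrices.
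Four real contractions were left without a generalized In\"on\"u--Wigner form.
Campoamor-Stursberg~\cite{CS} later found such a form for two of them.
D.~Popovych and R.~Popovych~\cite{PP} excluded it for the other two
by showing that certain polynomial systems for the matrix entries are inconsistent.

The purpose of this paper is to derive the whole classification from one object,
the operator $T_x$ induced by $\ad_x$ on $\g/\langle x\rangle$.
This operator obstructs contractions, because it depends continuously on the bracket.
It also produces them, because $\g$ contracts to the almost Abelian algebra defined by~$T_x$.
In dimensions up to four the two effects match so closely that a single existence criterion results (Theorem~\ref{ThmCriteria}).
Its proof needs no comparison of tables, no derivation algebras, no list of subalgebras and no passage between the two fields.
Besides linear algebra, we use only textbook structure theory~\cite{Jacobson}.

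Several ingredients have been used before.
Ratios of eigenvalues of $\ad_x$ underlie the invariants of~\cite{Agaoka,BS,KN,TU}.
We keep the set of all spectra instead, which is defined for every algebra and is sensitive to the real form.
Degenerations of almost Abelian algebras were studied by Gorbatsevich~\cite{Gorb98}
and described over algebraically closed fields by Kaygorodov and Volkov~\cite{KV}.
The papers~\cite{KV,Volkov} are the closest to ours in method:
they use contractions with respect to one-dimensional subalgebras to classify algebras of small level.
The four families in Lemma~\ref{LemModels} correspond to the known irreducible components
of the variety of complex four-dimensional Lie algebras~\cite{KN,Manivel}.
The general contraction to the Heisenberg algebra is known from~\cite{Gorb91,Lauret},
the weights $(3,2,1,1)$ occur for particular algebras in~\cite{NP,PP},
and the argument with the Killing form is Segal's.
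What we add is the criterion, the uniform proof of its sufficiency, and the short proof of Theorem~\ref{ThmTypes}.

Section~\ref{SecDefs} fixes the terminology.
The algebras are sorted into four families in Section~\ref{SecAlgebras},
and two invariants are computed for these families in Section~\ref{SecInvariants}.
The criterion is proved in Section~\ref{SecCriteria}.
Section~\ref{SecLists} contains the resulting lists and determines the type of each contraction.

\section{Contractions and their simplest types}\label{SecDefs}

Throughout, $\F=\R$ or $\CC$, and $\g=(V,[\cdot,\cdot])$ is a Lie algebra over~$\F$ of dimension~$n$, $2\leqslant n\leqslant4$.
(For $n=1$ there is nothing to classify.)
Brackets that are not written down are zero or follow by antisymmetry.
We denote the identity matrix by~$E$ and the upper Jordan block of size~$k$ with eigenvalue~$\lambda$ by~$J_k(\lambda)$.

\begin{definition}
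An algebra $\g_0$ is a \emph{(continuous) contraction} of~$\g$, written $\g\to\g_0$,
if there is a continuous map $U\colon(0,1]\to GL(V)$ such that, as $\varepsilon\to+0$,
the brackets $U_\varepsilon^{-1}[U_\varepsilon x,U_\varepsilon y]$ converge to the bracket of an algebra isomorphic to~$\g_0$.
If a sequence $U_p$ is used in place of~$U_\varepsilon$, the contraction is \emph{sequential}.
It is \emph{proper} if $\g_0\not\simeq\g$.
Two contractions are \emph{equivalent} if they have isomorphic initial algebras and isomorphic limits.
\end{definition}

Every continuous contraction is sequential, and the sequential contractions of~$\g$ make up the Euclidean closure of its orbit.

Assign \emph{weights} $w_1,\dots,w_n$ to the vectors of a basis $f_1,\dots,f_n$ with structure constants~$c_{ij}^k$.
In the basis $\varepsilon^{w_i}f_i$ the structure constants are
\[
\varepsilon^{w_i+w_j-w_k}c_{ij}^k .
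\]
If they converge, we obtain a \emph{generalized In\"on\"u--Wigner (IW) contraction}.
It is a \emph{simple IW-contraction} if all weights are $0$ or~$1$.
In that case the limit exists exactly when the vectors of weight~$0$ span a subalgebra~$\fk$,
and it is the semidirect sum $\fk\ltimes(\g/\fk)$ with the Abelian ideal~$\g/\fk$.

\section{Low-dimensional Lie algebras}\label{SecAlgebras}

An algebra is \emph{almost Abelian} if it has an Abelian ideal of codimension one,
and \emph{metabelian} if its derived algebra is Abelian. Consider the following families.

\begin{itemize}\itemsep=0ex
\item
$\fa(A)$, where $A$ is a square matrix of size $n-1$.
Here $\ad_{e_n}$ acts by~$A$ on the Abelian ideal $N=\langle e_1,\dots,e_{n-1}\rangle$.
These are the almost Abelian algebras.
\item
$\fm(\delta)$, where $\delta\in\F$ and $n=4$.
The commuting elements $e_3$ and $e_4$ act on the Abelian ideal $N=\langle e_1,e_2\rangle$ by $E$ and~$K$,
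where $Ke_1=\delta e_2$ and $Ke_2=e_1$.
\item
$\fh(B)$, where $B$ is an \emph{invertible} $2\times2$ matrix and $n=4$.
Here $\ad_{e_4}$ acts by $\diag(\tr B,B)$ on the Heisenberg ideal $N=\langle e_1,e_2,e_3\rangle$, $[e_2,e_3]=e_1$.
\item
$\fs$ and $\fs\oplus A_1$, where $\fs$ is $sl(2,\F)$ or, for $\F=\R$, $so(3)$, and $A_1=\langle z\rangle$ is one-dimensional.
\end{itemize}

The matrices $A$ and $B$ matter only up to similarity and a nonzero factor.
The algebra $\fh(B)$ is solvable and not metabelian.
The algebra $\fm(\delta)$ is metabelian.
It is not almost Abelian, since it has zero center and a two-dimensional derived algebra,
whereas $\fa(A)$ has zero center only for invertible~$A$.

\begin{lemma}\label{LemModels}
Every Lie algebra of dimension $2$, $3$ or $4$ over~$\F$ is isomorphic to a member of these families.
\end{lemma}

\begin{proof}
If $\g$ is unsolvable, its Levi factor is three-dimensional and simple, so it is one of the algebras~$\fs$.
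It acts trivially on the radical, which has dimension at most one.

If $\g$ is nilpotent, a maximal Abelian ideal~$I$ is its own centralizer.
By Engel's theorem $\g/I$ then embeds into the strictly triangular matrices of size $k=\dim I$.
Thus $n-k\leqslant k(k-1)/2$, which forces $k\geqslant n-1$, and $\g$ is almost Abelian.

Let $\g$ be solvable and not almost Abelian.
Its nilradical $N\ne\g$ contains $[\g,\g]$.
It also contains every $x$ commuting with~$N$, since $N+\langle x\rangle$ is then a nilpotent ideal.

If $N$ is Abelian, $\g/N$ is therefore a commutative subalgebra of $gl(N)$ of dimension at least two.
Hence $\dim N=2$, $n=4$ and $\g/N=\langle E,K\rangle$ with $K\ne0$ traceless.
Take a cyclic vector $e_2$ of~$K$, put $e_1=Ke_2$, and lift $E$, $K$ to $e_3$,~$e_4$.
Replacing $e_4$ by $e_4-[e_3,e_4]$ gives $\fm(\delta)$.

Otherwise $N$ is the Heisenberg algebra and $n=4$.
An element $e_4\notin N$ acts on $N/\langle e_1\rangle$ by a non-nilpotent matrix~$B$, and on~$e_1$ by $\tr B$.
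Adding an element of~$N$ to~$e_4$, we make $\langle e_2,e_3\rangle$ invariant.
If $B$ is invertible, this is $\fh(B)$.
If not, we may take $B=\diag(1,0)$, and the basis $(e_1,e_2,e_4,-e_3)$ satisfies the relations of~$\fm(0)$.
\end{proof}

\section{Calculation of invariant quantities}\label{SecInvariants}

For a matrix~$A$, let $\spec A$ be the unordered tuple of its complex eigenvalues, with multiplicities,
and let $d(A)$ be the degree of its minimal polynomial.
The Jordan forms of size at most three show the following.

\begin{itemize}
\item[$(*)$]
Let $A$ and $A_0$ be matrices over~$\F$ of size at most three with $\spec A_0=\spec A$.
If $d(A_0)=d(A)$, they are similar.
If $d(A_0)<d(A)$, there is a multiple eigenvalue, all eigenvalues lie in~$\F$,
and a Jordan form of~$A_0$ arises from one of~$A$ by erasing $d(A)-d(A_0)$ superdiagonal ones.
\end{itemize}

\begin{definition}
For $x\in\g\setminus\{0\}$, let $T_x$ be the operator induced by $\ad_x$ on $\g/\langle x\rangle$. Put
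\[
\Sp(\g)=\{\spec T_x\mid x\ne0\}\cup\{(0,\dots,0)\},\qquad d(\g)=\max_{x\ne0}d(T_x).
\]
\end{definition}

Note that the simple IW-contraction of~$\g$ with $\fk=\langle x\rangle$ is $\fa(T_x)$.

\begin{lemma}\label{LemInvariants}
The two invariants take the following values, where $a,b,c$ run through~$\F$
and $\lambda$ runs through $\CC$, $\R\cup i\R$ and $i\R$ for $\fs=sl(2,\CC)$, $sl(2,\R)$ and $so(3)$, respectively:
\[
\begin{array}{l|l|l}
\g&\text{elements of }\Sp(\g)&d(\g)\\ \hline
\fa(A)&c\spec A&d(A)\\
\fm(\delta)&(0,\ a+b\sqrt\delta,\ a-b\sqrt\delta)&3\\
\fh(B)&c\,(\tr B,\ \spec B)&1+d(B)\\
\fs&(\lambda,-\lambda)&2\\
\fs\oplus A_1&(0,\lambda,-\lambda)&3
\end{array}
\]
In particular, $\Sp(\g)$ is closed.
Each nonzero $\sigma\in\Sp(\g)$ is the spectrum of some $T_x$ with $d(T_x)=d(\g)$,
unless $\g=\fm(\delta)$, $\delta\ne0$ and $\sigma=(0,a,a)$.
\end{lemma}

\begin{proof}
Below $v$ denotes an element of~$N$.

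In $\fa(A)$ let $x=ce_n+v$. If $c\ne0$, then $T_x$ is similar to~$cA$.
If $c=0$, then $T_x^2=0$, and $T_x=0$ when $A$ is scalar.

In $\fh(B)$ let $x=ce_4+v$. If $c\ne0$, then $T_x$ is block triangular with diagonal blocks $c\tr B$ and~$cB$.
They have no common eigenvalue because $\det B\ne0$, so $d(T_x)=1+d(B)$.
If $c=0$, then $T_x$ is nilpotent.
When $B$ is scalar we have in addition $[x,\g]\subset\langle x,e_1\rangle$, so $T_x^2=0$.

In $\fm(\delta)$ let $x=ae_3+be_4+v$. Then $\ad_x$ maps $\g$ into~$N$ and acts there by $aE+bK$, which gives the spectrum.
If $b\ne0$ and $v=e_2$, the vectors
\[
x,\quad e_3,\quad [x,e_3]=-e_2,\quad [x,[x,e_3]]=-ae_2-be_1
\]
are independent, so $d(T_x)=3$. Only the spectra $(0,a,a)$ with $\delta\ne0$ force $b=0$.

On $\fs$ the operator $\ad_x$ has eigenvalues $0,\pm\lambda$,
with $\lambda^2=-4\det x$ for $sl(2,\F)$ and $\lambda^2=-|x|^2$ for $so(3)=(\R^3,\times)$.
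For $\lambda\ne0$ the eigenvalues of~$T_x$ are distinct, in $\fs$ as well as in $\fs\oplus A_1$.

In every case the tuples of $\Sp(\g)$, taken in all orders, fill a finite union of real subspaces of~$\CC^{n-1}$.
Hence $\Sp(\g)$ is closed.
\end{proof}

\section{Necessary and sufficient contraction criteria}\label{SecCriteria}

\begin{theorem}\label{ThmCriteria}
Let $\g$ and $\g_0$ be nonisomorphic Lie algebras over~$\F$ of the same dimension $n\leqslant4$.
Then $\g_0$ is a (continuous or sequential) contraction of~$\g$ if and only if
\begin{enumerate}\itemsep=0ex
\item $\Sp(\g_0)\subset\Sp(\g)$;
\item $d(\g_0)\leqslant d(\g)$;
\item $\g_0$ is solvable, it is metabelian if $\g$ is, and it is almost Abelian if $\g$ is.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of necessity]
Let a sequence of brackets on~$V$, each isomorphic to that of~$\g$, converge to the bracket of~$\g_0$.
For fixed~$x$ the operators $T_x$ converge, and so do their spectra.
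As $\Sp(\g)$ is closed, Criterion~1 follows.

The inequality $d(\g)\geqslant k$ says that $x$, $y$, $\ad_xy$, \dots, $\ad_x^{k-1}y$ are independent for some $x$ and~$y$.
This is an open condition on the bracket, which gives Criterion~2.

Being solvable and being metabelian are expressed by identities, so they pass to the limit.
So does being almost Abelian, since the Abelian ideals of codimension one have a subsequence converging to a hyperplane.
Suppose that $\g_0$ is unsolvable. Then so is~$\g$.
By Lemma~\ref{LemModels}, $\F=\R$ and the two Levi factors are $sl(2,\R)$ and $so(3)$ in some order.
The positive and negative indices of the two Killing forms are then $(2,1)$ and $(0,3)$.
This is impossible, as neither index can increase in the limit.
\end{proof}

\begin{proof}[Proof of sufficiency]
We construct a continuous contraction. Since $\g_0$ is solvable, Lemma~\ref{LemModels} leaves four cases.

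\medskip\noindent
{\bf Case 1:} $\g_0=\fa(A_0)$ with $A_0$ nilpotent.
Here $\g_0$ is determined by $k=d(A_0)$, and $k\leqslant d(\g)$.
If $k=1$, give all basis vectors weight~$1$.

If $k=2$, choose independent $x$, $y$, $u=[x,y]$ and complete them to a basis.
Give $x$ and~$y$ weight~$1$ and the other vectors weight~$2$.
Only $[x,y]=u$ survives in the limit.

If $k=3$, choose a basis $x$, $y$, $u=[x,y]$, $v=[x,u]$.
Replacing $y$ by $y-\alpha x$ keeps $u$ and~$v$ and subtracts $\alpha v$ from $[y,u]$,
so we may assume that $[y,u]\in\langle x,y,u\rangle$.
With the weights $(1,1,2,3)$, only $[x,y]=u$ and $[x,u]=v$ survive.

\medskip\noindent
{\bf Case 2:} $\g_0=\fa(A_0)$ with $\sigma=\spec A_0\ne0$.
Suppose first that $\g$ contains an element~$x$ with $\spec T_x=\sigma$ and $d(T_x)\geqslant d(A_0)$.
If the degrees are equal, then $\g_0\simeq\fa(T_x)$ by~$(*)$, and we take $\fk=\langle x\rangle$.
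Otherwise lift a Jordan basis of~$T_x$ to $f_1,\dots,f_{n-1}\in\g$; by~$(*)$ some superdiagonal ones have to be erased.
Give $x$ weight~$0$ and $f_1$ weight $w_1=2$.
Put $w_{j+1}=w_j+1$ if the entry $(j,j+1)$ is to be erased, and $w_{j+1}=w_j$ if not.
Since $w_1+w_2$ exceeds every weight, all brackets $[f_i,f_j]$ vanish in the limit.
So do the $x$-components of $[x,f_j]$ and the chosen entries, while the other entries of~$T_x$ stay.
The limit is~$\g_0$.

By Criteria~1 and~2 and Lemma~\ref{LemInvariants}, such an $x$ can fail to exist only if
$\g=\fm(\delta)$, $\delta\ne0$ and $\sigma=(0,a,a)$.
Even then $x=ae_3$ serves if $d(A_0)=2$.
There remains $A_0=\diag(J_2(1),0)$, up to similarity and a factor. In the basis
\begin{equation}\label{EqExceptional}
f_1=\varepsilon e_1,\quad f_2=e_2,\quad f_3=\varepsilon e_3,\quad f_4=e_3+\varepsilon e_4
\end{equation}
the relations of $\fm(\delta)$ are
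\[
[f_4,f_1]=f_1+\varepsilon^2\delta f_2,\quad [f_4,f_2]=f_1+f_2,\quad
[f_3,f_1]=\varepsilon f_1,\quad [f_3,f_2]=\varepsilon f_2,
\]
and they tend to those of~$\g_0$.

\medskip\noindent
{\bf Case 3:} $\g_0=\fm(\delta_0)$.
By Criterion~3, $\g$ is not almost Abelian, and by Criterion~1, $(0,1,1)\in\Sp(\g)$.
For $\fh(B)$ and $\fs\oplus A_1$ any spectrum containing~$0$ has sum~$0$. Hence $\g=\fm(\delta)$.
Now $(0,\sqrt{\delta_0},-\sqrt{\delta_0})\in\Sp(\g)$ gives $\delta_0=b^2\delta$ with $b\in\F$.
For $t\ne0$ the basis $(te_1,e_2,e_3,te_4)$ of $\fm(\delta)$ satisfies the relations of $\fm(t^2\delta)$.
As $\g_0\not\simeq\g$, it follows that $b=0$, and the weights $(1,0,0,1)$ give the contraction.

\medskip\noindent
{\bf Case 4:} $\g_0=\fh(B_0)$.
By Criterion~3, $\g$ is $\fh(B)$ or $\fs\oplus A_1$.

Let $\g=\fh(B)$. Then $(\tr B_0,\spec B_0)=c\,(\tr B,\spec B)$ with $c\ne0$.
Summing the entries gives $\tr B_0=c\tr B$, and therefore $\spec B_0=\spec cB$.
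Since $\g_0\not\simeq\g$, Criterion~2 and~$(*)$ allow us to take $B=J_2(1)$ and $B_0=E$.
The weights $(1,0,1,0)$ give the contraction.

Let $\g=\fs\oplus A_1$. By Criterion~1, $\tr B_0=0$,
and for some $x\in\fs$ the eigenvalues of $\ad_x$ on~$\fs$ are $0$ and the two distinct nonzero eigenvalues of~$B_0$.
So the plane $[x,\fs]$ has a basis $u,v$ in which $\ad_x$ acts by~$B_0$.
The vector $[u,v]$ commutes with~$x$ because $\tr B_0=0$, and it is nonzero because $[\fs,\fs]=\fs$.
Thus it is a nonzero multiple of~$x$.
The basis $([u,v],u,v,x+z)$ satisfies all relations of $\fh(B_0)$,
except that the brackets of the first vector with $u$ and~$v$ are nonzero elements of $\langle u,v\rangle$.
The weights $(2,1,1,0)$ remove these two brackets and keep the others.
\end{proof}

\section{One-parametric contractions of real and complex\\ low-dimensional Lie algebras}\label{SecLists}

We now restate Theorem~\ref{ThmCriteria} in the notation of~\cite{Mub,NP}.
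By Lemma~\ref{LemModels}, all algebras are obtained by putting $A$ and~$B$ in (real) Jordan form up to a factor
and taking $\delta$ up to a nonzero square.
Block diagonal matrices are written as lists of blocks, and $R_b$ is a real $2\times2$ matrix with eigenvalues $b\pm i$.
We do not normalize the parameters, so different values may give the same algebra.

Contractions to nilpotent algebras depend only on~$d(\g)$:
\begin{equation}\label{EqNilpotent}
\begin{array}{ll}
\g\to nA_1&\text{always},\\
\g\to A_{3.1}\oplus(n-3)A_1&\text{if and only if } d(\g)\geqslant2,\\
\g\to A_{4.1}&\text{if and only if } d(\g)=3.
\end{array}
\end{equation}
The other proper contractions of~$\g$ are the algebras $\fa(A_0)\not\simeq\g$
with $0\ne\spec A_0\in\Sp(\g)$ and $d(A_0)\leqslant d(\g)$, together with those found in Cases~3 and~4.
They are read off from Lemma~\ref{LemInvariants} and listed below for $\F=\R$.
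In dimension two there are none.

\subsection{Dimension three}

\begin{center}\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|c|l}
$\g$&model&$d(\g)$&non-nilpotent proper contractions\\ \hline
$3A_1$&$\fa(0,0)$&1&none\\
$A_{3.3}$&$\fa(1,1)$&1&none\\
$A_{3.1}$&$\fa(J_2(0))$&2&none\\
$A_{2.1}\oplus A_1$&$\fa(1,0)$&2&none\\
$A_{3.4}^a$, $a\ne0,1$&$\fa(1,a)$&2&none\\
$A_{3.5}^b$&$\fa(R_b)$&2&none\\
$A_{3.2}$&$\fa(J_2(1))$&2&$A_{3.3}$\\ \hline
$sl(2,\R)$&$\fs$&2&$A_{3.4}^{-1}$, $A_{3.5}^0$\\
$so(3)$&$\fs$&2&$A_{3.5}^0$
\end{tabular}
\end{center}

\subsection{Dimension four}

\begin{center}\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|c|l}
$\g$&model&$d(\g)$&non-nilpotent proper contractions\\ \hline
$4A_1$&$\fa(0,0,0)$&1&none\\
$A_{4.5}^{111}$&$\fa(1,1,1)$&1&none\\
$A_{3.1}\oplus A_1$&$\fa(J_2(0),0)$&2&none\\
$A_{2.1}\oplus2A_1$&$\fa(1,0,0)$&2&none\\
$A_{3.3}\oplus A_1$&$\fa(1,1,0)$&2&none\\
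$A_{4.5}^{a11}$, $a\ne0,1$&$\fa(a,1,1)$&2&none\\
$A_{4.2}^1$&$\fa(1,J_2(1))$&2&$A_{4.5}^{111}$\\
$A_{4.1}$&$\fa(J_3(0))$&3&none\\
$A_{3.4}^a\oplus A_1$, $a\ne0,1$&$\fa(1,a,0)$&3&none\\
$A_{3.5}^b\oplus A_1$&$\fa(R_b,0)$&3&none\\
$A_{4.5}^{abc}$, $0,a,b,c$ distinct&$\fa(a,b,c)$&3&none\\
$A_{4.6}^{ab}$, $a\ne0$&$\fa(a,R_b)$&3&none\\
$A_{4.3}$&$\fa(1,J_2(0))$&3&$A_{2.1}\oplus2A_1$\\
$A_{3.2}\oplus A_1$&$\fa(J_2(1),0)$&3&$A_{3.3}\oplus A_1$\\
$A_{4.2}^b$, $b\ne0,1$&$\fa(b,J_2(1))$&3&$A_{4.5}^{b11}$\\
$A_{4.4}$&$\fa(J_3(1))$&3&$A_{4.2}^1$, $A_{4.5}^{111}$\\ \hline
$A_{4.8}^0$&$\fm(0)$&3&$A_{3.2}\oplus A_1$, $A_{3.3}\oplus A_1$\\
$A_{4.10}$&$\fm(-1)$&3&$A_{4.8}^0$, $A_{3.2}\oplus A_1$, $A_{3.3}\oplus A_1$, all $A_{3.5}^b\oplus A_1$\\
$2A_{2.1}$&$\fm(1)$&3&$A_{4.8}^0$, $A_{3.2}\oplus A_1$, $A_{3.3}\oplus A_1$, all $A_{3.4}^a\oplus A_1$,\\
&&&$A_{4.3}$, $A_{2.1}\oplus2A_1$\\ \hline
$A_{4.8}^1$&$\fh(1,1)$&2&$A_{4.5}^{211}$\\
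$A_{4.7}$&$\fh(J_2(1))$&3&$A_{4.8}^1$, $A_{4.2}^2$, $A_{4.5}^{211}$\\
$A_{4.8}^{-1}$&$\fh(1,-1)$&3&$A_{3.4}^{-1}\oplus A_1$\\
$A_{4.8}^b$, $b\ne0,\pm1$&$\fh(1,b)$&3&$A_{4.5}^{1+b,1,b}$\\
$A_{4.9}^0$&$\fh(R_0)$&3&$A_{3.5}^0\oplus A_1$\\
$A_{4.9}^a$, $a\ne0$&$\fh(R_a)$&3&$A_{4.6}^{2a,a}$\\ \hline
$sl(2,\R)\oplus A_1$&$\fs\oplus A_1$&3&$A_{4.8}^{-1}$, $A_{3.4}^{-1}\oplus A_1$, $A_{4.9}^0$, $A_{3.5}^0\oplus A_1$\\
$so(3)\oplus A_1$&$\fs\oplus A_1$&3&$A_{4.9}^0$, $A_{3.5}^0\oplus A_1$
\end{tabular}
\end{center}

Over~$\CC$ the blocks $R_b$, the value $\delta=-1$ and the algebra $so(3)$ are not needed, and nothing else changes.
We have arrived at the classification of~\cite[Sections~8 and~9]{NP}.

\begin{theorem}\label{ThmLists}
Up to equivalence, the proper contractions of real Lie algebras of dimension at most four
are the proper contractions in~\eqref{EqNilpotent} and those in the two tables.
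The complex list is obtained by allowing complex parameters, reading $sl(2,\CC)$ for $sl(2,\R)$,
and omitting all algebras that involve $A_{3.5}$, $A_{4.6}$, $A_{4.9}$, $A_{4.10}$ or $so(3)$.
\end{theorem}

\subsection{Types of contractions}

The lists of~\cite{NP} also record which contractions have an IW-form. The operators $\ad_x$ settle this as well.

\begin{theorem}\label{ThmTypes}
Let $n\leqslant4$.
The contractions $\fm(\delta)\to A_{3.2}\oplus A_1$, $\delta\ne0$,
are realized by a matrix linear in~$\varepsilon$ and by no generalized IW-contraction.
Every other proper contraction is equivalent to a generalized IW-contraction with nonnegative integer weights.
It is equivalent to a simple IW-contraction if and only if it is none of the following:
\begin{itemize}\itemsep=0ex
\item[\rm a)] $so(3)\to A_{3.1}$ and $so(3)\oplus A_1\to A_{3.1}\oplus A_1$;
\item[\rm b)] $\g\to A_{4.1}$, where $\g$ is $so(3)\oplus A_1$, almost Abelian, or $\fm(\delta)$ with $\delta\ne0$;
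\item[\rm c)] $A_{4.4}\to A_{4.5}^{111}$;
\item[\rm d)] $\fs\oplus A_1\to A_{4.9}^0$ over~$\R$.
\end{itemize}
\end{theorem}

\begin{proof}
All contractions constructed in Section~\ref{SecCriteria} use nonnegative integer weights,
except~\eqref{EqExceptional}, which is linear in~$\varepsilon$.
We first supply the simple IW-contractions that were not already given there.

In Case~1 it suffices to find a nilpotent~$T_x$ of the same rank as~$A_0$.
Let $e\in sl(2,\F)$ be a nonzero nilpotent matrix.
For rank one, take $x\in N$ that is not an eigenvector of~$A$ in $\fa(A)$,
$x=e_2$ in $\fm(\delta)$, and $x=e$ if $\g\supset sl(2,\F)$. In $\fh(B)$ use $\fk=N$ instead.
For rank two, take $x\in\langle e_2,e_3\rangle$ that is not an eigenvector of~$B$ in $\fh(B)$,
$x=e_2+e_4$ in $\fm(0)$, and $x=e+z$ in $sl(2,\F)\oplus A_1$.

In Case~2 we may assume that something is erased, so $\sigma$ has a repeated entry and $\g$ is solvable.
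In $\fa(A)$, apart from~c), a single entry $(j,j+1)$ is erased; choose $f_i\in N$ and $\fk=\langle f_1,\dots,f_j,x\rangle$.
In $\fh(B)$ we may assume $B=J_2(1)$; take $\fk=\langle e_1,e_2,e_4\rangle$.
In $\fm(\delta)$ the matrix $A_0$ is diagonalizable,
so it is similar to $T_x$ for a suitable $x=ae_3+be_4$, with $b=0$ if $\delta=0$.

In Case~4 with $\g=\fs\oplus A_1$, apart from~d), the matrix $B_0$ can be taken diagonal.
Then the weights $(1,0,1,0)$ may replace $(2,1,1,0)$.

\medskip
We turn to nonexistence.
If $x$ has weight~$0$, then $\ad_x$ in~$\g_0$ is a limit of operators similar to $\ad_x$ in~$\g$.
It therefore has the same eigenvalues and satisfies every polynomial equation that $\ad_x$ satisfies in~$\g$.

Suppose that $\fm(\delta)\to A_{3.2}\oplus A_1$, $\delta\ne0$, is given by some weights.
In~$\g_0$ the constant $c_{ij}^j$ vanishes unless $w_i=0$.
As $\g_0$ is not unimodular, some basis vector~$x$ of weight~$0$ has $\tr\ad_x\ne0$.
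In~$\g_0$ any such $\ad_x$ has eigenvalues $0,0,a,a$ with $a\ne0$ and is not diagonalizable.
In~$\g$ these eigenvalues force $x\in ae_3+N$, whence $(\ad_x-aE)\ad_x=0$.
This equation makes the limit diagonalizable, a contradiction.

Finally, suppose that $\g_0=\fk\ltimes(\g/\fk)$ in one of the cases a)--d).

In a) and b), $\g_0$ is nilpotent, so $\ad_x$ is nilpotent on~$\g$ for all $x\in\fk$.
If $\g\supset so(3)$, then $\fk$ is central and $\g_0$ is Abelian.
For the other algebras in~b) we get $\fk\subset N$ (in $\fa(A)$ the matrix $A$ is not nilpotent, as the contraction is proper).
Then $[\fk,\fk]=0$ and $[\fk,[\fk,\g]]=0$, so $[\g_0,[\g_0,\g_0]]=0$, which fails in~$A_{4.1}$.

In c), $\g_0$ is not nilpotent, so $\fk$ contains some $x\notin N$.
Every non-nilpotent adjoint operator of $\g_0=\fa(E)$ is diagonalizable, so $\ad_x$ is diagonalizable on both $\fk$ and~$\g/\fk$.
This is impossible, since on~$\g$ it has a Jordan block of size three.

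In d), the only nonzero Abelian ideal of $\fh(R_0)$ is $\langle e_1\rangle$, because $R_0$ has no real eigenvector.
It is central and lies in the derived algebra, so it has no complementary subalgebra and cannot be~$\g/\fk$.
\end{proof}

\begin{corollary}
In dimension three every contraction is equivalent to a simple IW-contraction,
except the real contraction $so(3)\to A_{3.1}$, which is given by the weights $(1,1,2)$.
\end{corollary}

\begin{remark}
In~\cite{NP} the contractions $2A_{2.1}\to A_{4.1}$ and $A_{4.10}\to A_{4.1}$ are also said to have no generalized IW-form.
Case~1 gives them one, in agreement with the correction in~\cite{CS}.
The nonexistence statement for $\fm(\delta)\to A_{3.2}\oplus A_1$ was announced in~\cite{NP} and first proved in~\cite{PP}.
\end{remark}

\section{Conclusion}

Up to dimension four, contractions are decided by the set $\Sp(\g)$, the number $d(\g)$ and the coarse structure in Criterion~3.
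The field enters through the range of the parameters in Lemma~\ref{LemInvariants}.
For instance, $A_{4.10}$ does not contract to $A_{4.3}$ over~$\R$ because $(0,0,1)$ is not of the form $(0,a+ib,a-ib)$ with real $a$ and~$b$.
This pair was excluded in~\cite{NP} by means of a modified Killing form.

The bound $n\leqslant4$ is essential in Lemma~\ref{LemModels} and in~$(*)$.
In any dimension, however, the almost Abelian sequential contractions of~$\g$ are exactly the algebras $\fa(A)$
for which $A$ is a limit of matrices of operators~$T_x$.
Indeed, one direction is the continuity of $T_{e_n}$ in the bracket, and the other follows from $\g\to\fa(T_x)$.
This may be a useful starting point in dimension five.

\begin{thebibliography}{99}\small\itemsep=0ex

\bibitem{Agaoka}
Agaoka Y., An algorithm to determine the isomorphism classes of 4-dimensional complex Lie algebras,
{\it Linear Algebra Appl.} {\bf 345} (2002), 85--118.

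\bibitem{BS}
Burde D. and Steinhoff C., Classification of orbit closures of 4-dimensional complex Lie algebras,
{\it J.~Algebra} {\bf 214} (1999), 729--739.

\bibitem{CS}
Campoamor-Stursberg R., Some comments on contractions of Lie algebras,
{\it Adv. Stud. Theor. Phys.} {\bf 2} (2008), 865--870.

\bibitem{Conatser}
Conatser C.W., Contractions of the low-dimensional real Lie algebras,
{\it J.~Math. Phys.} {\bf 13} (1972), 196--203.

\bibitem{Gorb91}
Gorbatsevich V.V., On contractions and degeneracy of finite-dimensional algebras,
{\it Soviet Math. (Iz. VUZ)} {\bf 35} (1991), no.~10, 17--24.

\bibitem{Gorb98}
Gorbatsevich V.V., On the level of some solvable Lie algebras,
{\it Siberian Math.~J.} {\bf 39} (1998), 872--883.

\bibitem{Huddleston}
Huddleston P.L., In\"on\"u--Wigner contractions of the real four-dimensional Lie algebras,
{\it J.~Math. Phys.} {\bf 19} (1978), 1645--1649.

\bibitem{IW}
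In\"on\"u E. and Wigner E.P., On the contraction of groups and their representations,
{\it Proc. Nat. Acad. Sci. USA} {\bf 39} (1953), 510--524.

\bibitem{Jacobson}
Jacobson N., {\it Lie algebras}, Interscience, New York, 1962.

\bibitem{KV}
Kaygorodov I. and Volkov Yu., Complete classification of algebras of level two, arXiv:1710.08943.

\bibitem{KN}
Kirillov A.A. and Neretin Yu.A., The variety $A_n$ of $n$-dimensional Lie algebra structures,
{\it Amer. Math. Soc. Transl.} {\bf 137} (1987), 21--30.

\bibitem{Lauret}
Lauret J., Degenerations of Lie algebras and geometry of Lie groups,
{\it Differential Geom. Appl.} {\bf 18} (2003), 177--194.

\bibitem{Manivel}
Manivel L., On the variety of four dimensional Lie algebras,
{\it J.~Lie Theory} {\bf 26} (2016), 1--10.

\bibitem{Mub}
Mubarakzyanov G.M., On solvable Lie algebras,
{\it Izv. Vyssh. Uchebn. Zaved. Mat.} (1963), no.~1, 114--123.

\bibitem{NP}
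Nesterenko M. and Popovych R., Contractions of low-dimensional Lie algebras,
{\it J.~Math. Phys.} {\bf 47} (2006), 123515, arXiv:math-ph/0608018.

\bibitem{PP}
Popovych D.R. and Popovych R.O., Lowest dimensional example on non-universality of generalized In\"on\"u--Wigner contractions,
{\it J.~Algebra} {\bf 324} (2010), 2742--2756, arXiv:0812.1705.

\bibitem{Saletan}
Saletan E.J., Contraction of Lie groups,
{\it J.~Math. Phys.} {\bf 2} (1961), 1--21.

\bibitem{Segal}
Segal I.E., A class of operator algebras which are determined by groups,
{\it Duke Math.~J.} {\bf 18} (1951), 221--265.

\bibitem{TU}
Tasaki H. and Umehara M., An invariant on 3-dimensional Lie algebras,
{\it Proc. Amer. Math. Soc.} {\bf 115} (1992), 293--294.

\bibitem{Volkov}
Volkov Yu., Anticommutative Engel algebras of the first five levels, arXiv:1909.08157.

\bibitem{WW}
Weimar-Woods E., The three-dimensional real Lie algebras and their contractions,
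{\it J.~Math. Phys.} {\bf 32} (1991), 2028--2033.

\end{thebibliography}

\end{document}
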